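\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\br}{\mathbf r}
\newcommand{\eps}{\varepsilon}

\title[A converse of the Laurent phenomenon]{A converse of the Laurent phenomenon and strong unistructurality of cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
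\subjclass[2020]{13F60}
\keywords{Cluster algebras, unistructurality, Laurent phenomenon}

\begin{document}

\begin{abstract}
We prove that $n$ cluster variables of a skew-symmetrizable cluster algebra of rank $n$, with arbitrary coefficients, form a cluster if and only if every element of the upper cluster algebra is a Laurent polynomial in them. Hence two cluster structures on the same upper cluster algebra coincide as soon as a single cluster of one consists of cluster variables of the other. We also prove finite forms of unistructurality for totally sign-skew-symmetric cluster algebras. In the full rank case, a seed is enough: if its $n$ variables and their $n$ mutations are cluster variables of the given algebra, then it generates the same clusters.
\end{abstract}

\maketitle

\section{Introduction}

A cluster pattern $\cS$ of rank $n$ over a semifield $\PP$ singles out certain $n$-element subsets of a field $\F$, its \emph{clusters}. Their union is the set $\X(\cS)$ of \emph{cluster variables}, which generates the cluster algebra $\A(\cS)$. The elements of $\F$ that are Laurent polynomials in every cluster form the upper cluster algebra $\U(\cS)$. The Laurent phenomenon says that $\A(\cS)\subseteq\U(\cS)$. Assem, Schiffler and Shramchenko proposed that the clusters can be recovered from their union.

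\begin{Conjecture}[{\cite[Conjecture 1.2]{ASS}}]\label{conj}
Cluster algebras are unistructural: if $\X(\cS)=\X(\cS')$, then $\cS$ and $\cS'$ have the same clusters and the same exchange graph.
\end{Conjecture}

After the special cases in \cite{ASS,B,BP}, Cao and Li \cite{CL2} proved this for all skew-symmetrizable cluster algebras. Pan \cite{P}, building on \cite{LP}, carried their compatibility degree over to totally sign-skew-symmetric cluster algebras and explained unistructurality in terms of polytope functions. These results compare two complete, usually infinite, sets of cluster variables. The known tests for lying in a common cluster \cite{CL1,C,P} use data computed from seeds, such as denominator vectors or $F$-polynomials.

In this paper we show that the Laurent phenomenon itself detects clusters, with no second cluster structure involved. Unless stated otherwise, cluster patterns are totally sign-skew-symmetric and have arbitrary coefficients. Our main result is the following.

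\begin{Theorem}\label{main}
Let $Z$ be a set of $n$ cluster variables of a cluster pattern $\cS$ of rank $n$.
\begin{enumerate}
\item If $\cS$ is skew-symmetrizable, then $Z$ is a cluster if and only if $\U(\cS)\subseteq\ZZ\PP[Z^{\pm1}]$.
\item In each of the following cases, $Z$ is a cluster if and only if $\X(\cS)\subseteq\ZZ\PP[Z^{\pm1}]$:
\begin{enumerate}
\item the variables of some cluster have subtraction-free expressions in $Z$;
\item $\cS$ is of geometric type and has full rank;
\item the $g$-vectors with respect to some seed do not all lie in a closed linear half-space (for example, the seed is acyclic or has a green-to-red sequence).
\end{enumerate}
\end{enumerate}
\end{Theorem}

It follows that only $n$ or $2n$ cluster variables need to be compared.

\begin{Theorem}\label{strong}
Let $\cS$ and $\cS'$ be cluster patterns in the same field $\F$ over the same semifield. Suppose that one cluster $Z$ of $\cS'$ is contained in $\X(\cS)$, and that one of the following holds:
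\begin{enumerate}
\item[(i)] $\cS$ is skew-symmetrizable and $\U(\cS)=\U(\cS')$;
\item[(ii)] $\A(\cS)=\A(\cS')$, and one cluster of $\cS$ is contained in $\X(\cS')$;
\item[(iii)] $\cS$ is of geometric type and has full rank, and the $n$ variables obtained from $Z$ by one mutation in $\cS'$ belong to $\X(\cS)$.
\end{enumerate}
Then $\cS$ and $\cS'$ have the same clusters and the same exchange graph.
\end{Theorem}

If $\X(\cS)=\X(\cS')$, then (ii) holds. So Theorem \ref{strong} contains the theorem of \cite{CL2} and its totally sign-skew-symmetric version. Case (iii) assumes nothing about the two algebras. In particular, in full rank the one-sided inclusion $\X(\cS')\subseteq\X(\cS)$ already forces equality. The assumption on $Z$ is needed in (i), since one variety can carry inequivalent cluster structures \cite{Zh}.

From \cite{CL2} we borrow the idea of examining the Laurent monomial supplied by the enough $g$-pairs property. There it is controlled by the positivity and the denominator vectors of the second cluster structure. Here it is controlled by valuations and the logarithmic volume form, in the spirit of \cite{GHK}.

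The paper is organized as follows. Section 2 fixes notation and collects the tools. Theorems \ref{main} and \ref{strong} are proved in Sections 3 and 4. The appendix proves the facts about $g$-vectors that we use, so that Theorem \ref{known} is the only result on cluster algebras taken from the literature.

\section{Preliminaries}

\subsection{Cluster algebras}
Let $(\PP,\oplus,\cdot)$ be a semifield. Its multiplicative group is torsion-free, so $\ZZ\PP$ is a domain. Let $K$ be its fraction field, let $R=\QQ\otimes\ZZ\PP\subseteq K$, and let $\F$ be a field of rational functions in $n$ variables over $K$. We write $[a]_+=\max(a,0)$, and $e_1,\dots,e_n$ for the standard basis of $\ZZ^n$.

An integer matrix $B=(b_{ij})$ is \textbf{sign-skew-symmetric} if $b_{ij}$ and $-b_{ji}$ always have the same sign. It is \textbf{totally sign-skew-symmetric} if this remains true after any sequence of the mutations below. Skew-symmetrizable matrices have this property.

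A \textbf{seed} $(\bx,\by,B)$ consists of a free generating set $\bx=(x_1,\dots,x_n)$ of $\F$ over $K$, a tuple $\by\in\PP^n$ and a totally sign-skew-symmetric $n\times n$ matrix $B$. Put $\hat y_k=y_k\prod_ix_i^{b_{ik}}$. The $k$-th \textbf{exchange binomial} is
\begin{equation}\label{binom}
P_k=\frac{1+\hat y_k^{\eps}}{1\oplus y_k^{\eps}}\prod_i x_i^{[-\eps b_{ik}]_+}.
\end{equation}
The \textbf{mutation} $\mu_k$ replaces $x_k$ by $x_k'=P_k/x_k$, inverts $y_k$, and negates row $k$ and column $k$ of $B$. For $i,j\ne k$ it keeps $x_j$ and sets
\begin{equation}\label{mut}
y_j'=y_jy_k^{[\eps b_{kj}]_+}(1\oplus y_k^{\eps})^{-b_{kj}},\qquad
b_{ij}'=b_{ij}+b_{ik}[\eps b_{kj}]_++[-\eps b_{ik}]_+b_{kj}.
\end{equation}
These formulas do not depend on $\eps=\pm1$. The $\hat y_j$ transform like the $y_j$, with $+$ in place of $\oplus$.

A \textbf{cluster pattern} $\cS$ has a seed $(\bx_t,\by_t,B_t)$ at each vertex $t$ of the $n$-regular tree, and the seeds at the ends of an edge labelled $k$ are related by $\mu_k$. We write $\bx_t=(x_{1;t},\dots,x_{n;t})$ and
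\[
\X(\cS)=\bigcup_t\bx_t,\qquad \A(\cS)=\ZZ\PP[\X(\cS)],\qquad \U(\cS)=\bigcap_t\ZZ\PP[\bx_t^{\pm1}].
\]
As in \cite{CL2}, the exchange graph has the clusters as vertices, two being adjacent when they differ in one variable. It is thus determined by the set of clusters.

An index $k$ is \textbf{isolated} if column $k$ of $B_t$ is zero. This does not depend on $t$. In that case $P_k\in\ZZ\PP$ is the same in all seeds, $\mu_k$ commutes with the other mutations, and the cluster variables in the other positions do not involve $x_k$.

We say that $\cS$ has \textbf{full rank} if $\PP$ is a tropical semifield on frozen variables $x_{n+1},\dots,x_m$ and the $m\times n$ matrix $\tilde B_t$ of exponents of $\hat y_{1;t},\dots,\hat y_{n;t}$ has rank $n$. This does not depend on $t$, because the field $\QQ(\hat\by_t)$ does not.

\begin{Theorem}\label{known}
\textup{(i) \cite[Theorem 3.1]{FZ1}} For every cluster pattern, $\X(\cS)\subseteq\U(\cS)$.

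\textup{(ii) \cite[Corollary 1.7, Proposition 1.8]{BFZ}} If $\cS$ has full rank, then $\U(\cS)$ is the intersection of the rings $\ZZ\PP[\bx_t^{\pm1}]$ at any one vertex and its $n$ neighbours.
\end{Theorem}

\subsection{Monomial valuations}
Let $Z=(z_1,\dots,z_n)$ freely generate a field over a base field $\Bbbk$ of characteristic zero. Valuations are trivial on $\Bbbk$, and $\Bbbk=K$ unless we say otherwise. A valuation $v$ is \textbf{monomial in $Z$} if
\[
v\Big(\sum c_aZ^a\Big)=\min\{v(Z^a):c_a\neq0\}.
\]
Let $\mathcal M(Z)$ be the set of those for which $(v(z_i))_i$ is a primitive integer vector. Clearly
\begin{equation}\label{const}
H\in\Bbbk[Z^{\pm1}]\ \text{ and }\ w(H)\ge0\text{ for all }w\in\mathcal M(Z)\quad\Longrightarrow\quad H\in\Bbbk.
\end{equation}
For a prime element $h$ of a Laurent polynomial ring, $v_h$ denotes the $h$-adic valuation.

Put $\Omega_Z=d\log z_1\wedge\dots\wedge d\log z_n$. For another free generating set $X$, define the nonzero function $J(X/Z)$ by $\Omega_X=J(X/Z)\,\Omega_Z$. Since $P_k$ does not involve $x_k$, the form $\Omega_{\bx_t}$ is independent of $t$ up to sign. The next lemma is standard; compare \cite{GHK}.

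\begin{Lemma}\label{jac}
Let $J=J(X/Z)$.
\begin{enumerate}
\item[(i)] If $w\in\mathcal M(Z)$, then $w(J)\geq0$. If $w(J)=0$, then $w$ is monomial in $X$.
\item[(ii)] If $h$ is a prime of $\Bbbk[Z^{\pm1}]$ with $v_h(J)<0$, then $v_h$ is monomial in $X$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (i), after an invertible monomial change of $Z$, the valuation $w$ is the order along the divisor $D=\{z_1=0\}$ of affine space, and $\Omega_X$ has order $w(J)-1$ along $D$. In (ii), $\Omega_X$ has order $v_h(J)$ along $D=\{h=0\}$. So it suffices to show that $\Omega_X$ has at most a simple pole along $D$, and that if it has a pole then $v=\operatorname{ord}_D$ is monomial in $X$.

After an invertible monomial change of $X$, we have $v(x_i)=0$ for $i\geq2$. Then $\Omega_X$ has at most a simple pole, with residue $v(x_1)\,d\log x_2\wedge\dots\wedge d\log x_n|_D$. If the residue is nonzero, then $v(x_1)\ne0$ and $x_2,\dots,x_n$ are algebraically independent on $D$. So the nonzero terms of a sum $\sum_ra_r(x_2,\dots,x_n)x_1^r$ have the distinct valuations $rv(x_1)$, and $v$ is monomial in $X$.
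\end{proof}

An element of $\F$ is \textbf{subtraction-free} in $Z$ if it is a quotient of nonzero polynomials in $Z$ with coefficients in $\mathbb N\PP$. For rational functions over $\QQ$ we use coefficients in $\mathbb N$. The elements that are subtraction-free in $\bx_t$ form a semifield $\F_+$, independent of $t$. We call a valuation \textbf{tropical} if $v(a+b)=\min(v(a),v(b))$ for all $a,b\in\F_+$.

Nonzero elements of $\mathbb N\PP$ never cancel. Hence a valuation that is monomial in $Z$ is tropical whenever some cluster is subtraction-free in $Z$, and in particular when $Z$ is a cluster.

\begin{Lemma}\label{neg}
Let $F\in\ZZ[Y_1,\dots,Y_n]$ be subtraction-free with constant term $1$. If a valuation $v$ satisfies $v(a+b)=\min(v(a),v(b))$ on a semifield containing $\eta_1,\dots,\eta_n$, then $v(F(\eta))\le0$.
\end{Lemma}
\begin{proof}
Let $v_0$ be the valuation of $\QQ(Y)$ that is monomial in $Y$ with $v_0(Y_i)=v(\eta_i)$. Then $v(S(\eta))=v_0(S)$ for all nonzero $S\in\mathbb N[Y]$. Hence $v(F(\eta))=v_0(F)\le v_0(1)=0$.
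\end{proof}

\subsection{The enough $g$-pairs property}
Let $E_k^\eps(B)$ be the identity matrix with column $k$ replaced by $-e_k+\sum_i[-\eps b_{ik}]_+e_i$.

\begin{Theorem}\label{gmat}
For all vertices $s,t$ there are a matrix $G^s_t\in GL_n(\ZZ)$, whose columns are the $g$-vectors $g^s_{i;t}$, and polynomials $F^s_{i;t}\in\ZZ[Y_1,\dots,Y_n]$. They depend only on the exchange matrices and have the following properties.
\begin{enumerate}
\item[(G1)] $F=F^s_{i;t}$ is subtraction-free, has constant term $1$, and
\[
x_{i;t}=\bx_s^{g^s_{i;t}}\,F(\hat\by_s)\big/F|_\PP(\by_s).
\]
\item[(G2)] $G^s_s$ is the identity. If $t,t'$ are joined by an edge labelled $j$, then $G^s_t$ and $G^s_{t'}$ differ only in column $j$.
\item[(G3)] Each row of $G^s_t$ is nonnegative or nonpositive.
\item[(G4)] If $s,s'$ are joined by an edge labelled $k$, and $\delta$ is the sign of row $k$ of $G^s_t$, then $G^{s'}_t=E_k^\delta(B_{s'})G^s_t$.
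\end{enumerate}
\end{Theorem}

For skew-symmetrizable patterns this is due to \cite{FZ4,NZ,GHKK}. For the general case see the preprints \cite{LP,L,P}, or the short proof in the appendix. By (G1) and Lemma \ref{neg},
\begin{equation}\label{ineq}
v(x_{i;t})\le v\big(\bx_s^{g^s_{i;t}}\big)\qquad\text{for every tropical valuation }v.
\end{equation}

Part (i) below is a form of the enough $g$-pairs property of \cite{CL1}; see also \cite{CGY}. Both parts are known in the skew-symmetrizable case.

\begin{Lemma}\label{pairs}
\textup{(i)} Given $s,t$ and $I\subseteq\{1,\dots,n\}$, there is a vertex $u$, reached from $s$ by mutations in directions from $I$, such that the rows of $G^u_t$ indexed by $I$ are nonnegative.

\textup{(ii)} If $g^u_{j;t}\geq0$, then $x_{j;t}\in\bx_u$.
\end{Lemma}
\begin{proof}
(i) For $t=s$ take $u=s$. Suppose that $u$ works for $t$, and let $t'$ be the neighbour of $t$ in direction $j$. If $u$ fails for $t'$, then some row $k\in I$ of $G^u_{t'}$ is nonpositive. By (G2), row $k$ vanishes outside column $j$ in both $G^u_t$ and $G^u_{t'}$.

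Let $u'$ be the neighbour of $u$ in direction $k$. By (G4), row $k$ of $G^{u'}_{t'}$ is nonnegative, and each other row $i\in I$ agrees with row $i$ of $G^u_t$ outside column $j$. Those entries are nonnegative, and they are not all zero because $G^u_t$ is invertible. By (G3), $u'$ works for $t'$.

(ii) Put $g=g^u_{j;t}$. We claim that $g^s_{j;t}=G^s_ug$ for all $s$. This holds at $s=u$. Suppose it holds at $s$. If the $k$-th entry of this vector is zero, then both matrices $E_k^{\pm1}$ fix it. Otherwise the $k$-th rows of $G^s_t$ and $G^s_u$ have the same sign. In both cases (G4) gives the claim at the $k$-th neighbour of $s$.

Taking $s=t$ gives $e_j=G^t_ug$. By (G3), each column $i$ of $G^t_u$ with $g_i>0$ vanishes outside row $j$. So there is exactly one such $i$, and $g=e_i$ and $g^t_{i;u}=e_j$.

It remains to show that $F=F^u_{j;t}$ equals $1$. For this we may use principal coefficients $y_1,\dots,y_n$ at $u$. Apply (G1) in both directions and set all variables of $\bx_u$ equal to $1$. We get $F(y)\,F^t_{i;u}(\eta)=y^a$ for some $a\in\ZZ^n$, where the $\eta_l$ are subtraction-free in $y$. By Lemma \ref{neg}, every monomial valuation of $\QQ(y)$ is nonpositive on both factors. Hence $a=0$, and all these valuations vanish on $F$. Thus $F=1$.
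\end{proof}

\subsection{Homogeneous elements}\label{homog}
Fix $s$ and grade $K[\bx_s^{\pm1}]$ by $\ZZ^n/B_s\ZZ^n$. Inverting the nonzero homogeneous elements gives a graded subring of $\F$. Its degree zero part is the field
\[
\F_0=K(\hat y_{1;t},\dots,\hat y_{n;t}),
\]
which is independent of $t$. By (G1), cluster variables are homogeneous. So $K[Z^{\pm1}]$ is a graded subring for each algebraically independent set $Z$ of cluster variables.

\emph{Every family of nonzero homogeneous elements of $K[Z^{\pm1}]$ has a greatest common divisor of degree zero.} Indeed, up to monomial factors the elements lie in the degree zero part, which is the group algebra of a sublattice of $\ZZ^n$. The ring $K[Z^{\pm1}]$ is free over this group algebra, so a prime of height one contracts to a prime of height at most one. Hence a greatest common divisor in the subring remains one in $K[Z^{\pm1}]$.

When $\cS$ has full rank we also use the same construction over $\QQ$, with the frozen variables counted as variables and the grading group $\ZZ^m/\tilde B_s\ZZ^n$. We call it the \textbf{fine grading}. It makes $R[Z^{\pm1}]$ a graded ring with the same property, and the degree zero part of $R[\bx_t^{\pm1}]$ is $\QQ[\hat\by_t^{\pm1}]$.

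\section{Proof of Theorem \ref{main}}

Call a set $Z$ of $n$ cluster variables a \textbf{Laurent set} if $\X(\cS)\subseteq R[Z^{\pm1}]$. Such a set generates $\F$ over $K$, so it is algebraically independent. We write $\Pi$ for the product of the elements of $Z$.

\begin{Lemma}\label{key}
Let $Z$ be a Laurent set. If every $w\in\mathcal M(Z)$ is tropical, then $Z$ is a cluster.
\end{Lemma}
\begin{proof}
Let $Z_0$ be maximal among the subsets of $Z$ that lie in a cluster, say $Z_0\subseteq\bx_s$. Suppose that there is $z=x_{j;t}\in Z\setminus Z_0$. Apply Lemma \ref{pairs}(i) with $I=\{i:x_{i;s}\notin Z_0\}$. We obtain a vertex $u$ such that $x_{i;u}=x_{i;s}\in Z_0$ for $i\notin I$, and such that $g=g^u_{j;t}$ has $g_i\ge0$ for $i\in I$. Therefore
\[
H=\bx_u^{g}/z\in K[Z^{\pm1}].
\]
By \eqref{ineq}, $w(H)\ge0$ for all $w\in\mathcal M(Z)$. By \eqref{const}, $z=\lambda\bx_u^g$ with $\lambda\in K^\times$.

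Suppose that $g_k<0$ for some $k$. Then $x_{k;u}\in Z_0$. Since $z$ is a Laurent polynomial in $\mu_k(\bx_u)$, the binomial $P_k$ must be a unit of $K[x_{i;u}^{\pm1}:i\neq k]$. So $k$ is isolated. As $z$ involves $x_{k;u}$ and differs from it, we get $zx_{k;u}=P_k\in K$. This contradicts the algebraic independence of $Z$.

Thus $g\geq0$, and $z\in\bx_u$ by Lemma \ref{pairs}(ii). This contradicts the maximality of $Z_0$.
\end{proof}

\begin{Proposition}\label{obst}
Let $Z$ be a Laurent set that is not a cluster. Then there is a prime $h$ of $K[Z^{\pm1}]$ such that $v_h$ is monomial in every cluster. In particular, $h$ divides some variable of every cluster.
\end{Proposition}
\begin{proof}
Up to sign, $J=J(\bx_t/Z)$ is independent of $t$. If there were no such $h$, then $J\in K[Z^{\pm1}]$ by Lemma \ref{jac}(ii). By Lemma \ref{jac}(i) and \eqref{const}, $J$ would be a nonzero constant. By Lemma \ref{jac}(i) again, every $w\in\mathcal M(Z)$ would be monomial in $\bx_t$, hence tropical. Then $Z$ would be a cluster by Lemma \ref{key}.

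For the last assertion, $v_h$ is nonnegative on cluster variables. Being nontrivial and monomial in $\bx_t$, it cannot vanish on all of $\bx_t$.
\end{proof}

It remains to rule out such a prime $h$. With arbitrary coefficients, different exchange binomials can have common factors, and Theorem \ref{known}(ii) is not available. The following uniform bound takes its place. Its proof is suggested by the description of mutations through blow-ups in \cite{GHK}.

\begin{Lemma}\label{bound}
Let $\cS$ be skew-symmetrizable and let $0\neq f\in\F_0$. There is $N\in\mathbb N$ such that $v_q(f)\le N$ for all vertices $t$ and all primes $q$ of $K[\bx_t^{\pm1}]$.
\end{Lemma}
\begin{proof}
Fix $t$ and a prime $q$ of $K[\bx_t^{\pm1}]$. Let $L(q)=\{l:q\mid P_l\}$, and let $\br_l$ be row $l$ of $B_t$.

If $l\in L(q)$, then column $l$ of $B_t$ is a nonzero multiple of a primitive vector $a$. Up to a unit, $q$ is a polynomial in $\bx_t^a$, and we normalize it so. We have $v_q(P_l)=1$, since $P_l$ is square-free. The columns indexed by $L(q)$ are therefore proportional. By skew-symmetrizability, so are the rows. It also follows that $b_{ll'}=0$ for $l,l'\in L(q)$, and that $q$ involves no $x_l$ with $l\in L(q)$.

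For $l\in L(q)$ and $\rho\in\QQ$, define a valuation of $\F$ by
\[
v^t_{q,l,\rho}\Big(\sum_ra_rx_l^r\Big)=\min_r\big(v_q(a_r)+\rho r\big),\qquad a_r\in K(x_i:i\ne l).
\]
The exponent of $x_l$ in $\hat\by_t^{c}$ is $\br_lc$. Hence the restriction of this valuation to $\F_0$ depends only on $q$ and the vector $\beta=\rho\br_l$. We denote it by $v^t_{q,\beta}$. We also put $v^t_{q,0}=v_q|_{\F_0}$ when $L(q)$ is empty. Let $V_t$ be the set of all $v^t_{q,\beta}$ with $q$ prime and
\begin{equation}\label{adm}
\beta\in\ZZ^n\cap\sum_{l\in L(q)}[0,1]\,\br_l .
\end{equation}
The set $V_t$ contains every $v_q|_{\F_0}$, and only finitely many of its members are nonzero on $f$. So it suffices to prove that $V_t$ is independent of $t$. Let $t'$ be the neighbour of $t$ in direction $k$. We show that each $v^t_{q,\beta}\in V_t$ lies in $V_{t'}$.

\emph{Case 1: $k\in L(q)$.} Write $\beta=\rho\br_k$. Since $x_kx_k'=P_k$ and $v_q(P_k)=1$, we have $v^t_{q,k,\rho}=v^{t'}_{q,k,1-\rho}$. The mutation keeps $P_l$ for all $l\in L(q)$. It negates $\br_k$ and keeps the other rows indexed by $L(q)$. The new vector is $\beta-\br_k$, and it satisfies \eqref{adm} at $t'$.

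\emph{Case 2: $k\notin L(q)$ and $\beta=0$.} The rings $K[\bx_t^{\pm1}]$ and $K[\bx_{t'}^{\pm1}]$ coincide after inverting $P_k$. So $v_q=v_{q'}$ for a prime $q'$ of $K[\bx_{t'}^{\pm1}]$.

\emph{Case 3: $k\notin L(q)$ and $\beta\ne0$.} Let $L^+$ be the set of $i\in L(q)$ for which $\br_i$ is a positive multiple of $\beta$. Then $\beta\in\sum_{i\in L^+}[0,1]\,\br_i$. Fix $l\in L^+$, write $\beta=\rho\br_l$, and put $v=v^t_{q,l,\rho}$.

Suppose first that $b_{lk}=0$. Then $P_k$ does not involve $x_l$, and $q$ does not involve $x_k$. The argument of Case 2, applied to the variables other than $x_l$, gives $v=v^{t'}_{q,l,\rho}$. The binomials and rows indexed by $L^+$ are unchanged, so \eqref{adm} holds at $t'$.

Now suppose that $b_{lk}\neq0$. Let $\eps$ be its sign and let $\eta=\hat y_k^\eps$. Since $\beta$ is integral,
\[
v(\eta)=|\beta_k|\geq1.
\]
Let $\sigma$ be the $K$-automorphism of $\F$ that sends $x_k$ to $x_k/(1+\eta)$ and fixes the other $x_i$. It fixes $\eta$ and multiplies each Laurent monomial by a power of $1+\eta$. So $\sigma^{\pm1}$ preserves the valuation of each monomial. As $v$ vanishes on the monomials of $q$, we also get $v(\sigma^{\pm1}q-q)\geq1$, and hence $v(\sigma^{\pm1}q)\ge1=v(q)$.

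Every Laurent polynomial $\varphi$ is a $K$-linear combination of terms $q^j\bx_t^c$, with $j\ge0$, of valuation at least $v(\varphi)$. Thus $v(\sigma^{\pm1}\varphi)\ge v(\varphi)$ for all $\varphi$ in the $\sigma$-invariant ring $K[\bx_t^{\pm1},(1+\eta)^{-1}]$. It follows that $v\circ\sigma=v$.

By \eqref{binom}, $\sigma^{-1}(x_k')$ is $x_k^{-1}$ times a monomial involving neither $x_k$ nor $x_l$. So $\sigma$ maps $K[x_{i;t}^{\pm1}:i\ne l]$ onto $K[x_{i;t'}^{\pm1}:i\ne l]$, and it fixes $x_l$. For $i\in L^+$ we have $\eps b_{ik}>0>\eps b_{ki}$, so \eqref{mut} gives $\hat y_{i;t'}=\sigma(\hat y_{i;t})$. Hence $L^+\subseteq L(\sigma q)$ at $t'$, and $v=v^{t'}_{\sigma q,l,\rho}$.

Finally, for $i\in L^+$ we have $b'_{ik}=-b_{ik}$ and $b'_{ij}=b_{ij}+b_{ik}[\eps b_{kj}]_+$ for $j\neq k$. All these rows, and $\beta$ with them, are transformed by one integral linear map. So \eqref{adm} holds at $t'$.
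\end{proof}

In full rank we use instead a graded version of the factorization results of \cite{GLS,CKQ}. Put $\cL_t=R[\bx_t^{\pm1}]$ and $\U_\QQ=\QQ\otimes\U(\cS)$.

\begin{Lemma}\label{prime}
Let $\cS$ have full rank, and use the fine grading.
\begin{enumerate}
\item[(i)] A homogeneous divisor in $\U_\QQ$ of a product of cluster variables is a subproduct times an element of $\QQ^\times\PP$.
\item[(ii)] If $Z$ is a Laurent set, for instance a cluster, then distinct cluster variables are coprime in $R[Z^{\pm1}]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $x=x_{k;t}$, and let $t'$ be the $k$-th neighbour of $t$. By Theorem \ref{known}(ii), $x$ divides an element of $\U_\QQ$ in $\U_\QQ$ if and only if it does so in $\cL_{t'}$. In $\cL_{t'}$, the element $x$ is associate to $1+\hat y_{k;t'}$, which is a prime of the degree zero part $\QQ[\hat\by_{t'}^{\pm1}]$. So $x$ is not a unit, and if it divides a product of homogeneous elements of $\U_\QQ$, then it divides one of them.

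A unit of $\U_\QQ$ has the form $c\,\bx_t^a$ with $c\in\QQ^\times\PP$. It is also a unit of $\cL_{t'}$, so $a_k=0$. As $k$ is arbitrary, $a=0$. Now (i) follows by induction on the number of factors.

(ii) First, suppose that a cluster variable $x\in\bx_t$ divides a cluster variable $z$ in $\U_\QQ$. By (i), $z\in\QQ^\times\PP\,x$. The $\hat y_{i;t}$ are algebraically independent over $\QQ$, so in (G1) the polynomial $F$ of $z$ with respect to $t$ has a single term. Hence $F=1$ and $z=x$.

Now let $x\neq z$ be cluster variables. Choose a homogeneous greatest common divisor $h$ of $x$ and $z$ in $R[Z^{\pm1}]$ with $h\in R[Z]$. For large $N$, it divides $x\Pi^N$ and $z\Pi^N$ in $\U_\QQ$. If $h$ is not a unit of $R[Z^{\pm1}]$, then (i) shows that $x\notin Z$ and that $x$ divides $h$. Then $x$ divides $z$ or an element of $Z$, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
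A cluster satisfies both inclusions, by the definition of $\U(\cS)$ and Theorem \ref{known}(i). Conversely, either inclusion makes $Z$ a Laurent set. So let $Z$ be any Laurent set, and suppose that it is not a cluster. Let $h$ be the prime given by Proposition \ref{obst}.

(1) Let $h_0\in\F_0$ be a greatest common divisor in $K[Z^{\pm1}]$ of all the products $x_{1;t}\cdots x_{n;t}$; see \S\ref{homog}. It is divisible by $h$, so it is not a unit.

Let $q$ be a prime of $K[\bx_t^{\pm1}]$ that does not divide $\Pi$. Then $v_q$ is nonnegative on $K[Z^{\pm1}]$ and vanishes on $x_{1;t}\cdots x_{n;t}$. So $v_q(h_0)=0$. Together with Lemma \ref{bound}, this gives a single $N$ such that
\[
f=\Pi^N/h_0\in K[\bx_t^{\pm1}]\quad\text{for all }t.
\]

Choose $0\ne c\in\ZZ\PP$ such that $cf$ has coefficients in $\ZZ\PP$ in each of the finitely many clusters obtained from a fixed one by mutations at isolated indices. Every cluster is reached from one of these by mutations at non-isolated indices. For a non-isolated $k$, the binomial $P_k$ is a sum of two distinct monomials with coefficients in $\PP$. So exact division by $P_k$ keeps coefficients in $\ZZ\PP$. It follows that $cf\in\U(\cS)\subseteq K[Z^{\pm1}]$. Then $h_0$ is a unit, a contradiction.

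(2a) Every $w\in\mathcal M(Z)$ is tropical, which contradicts Lemma \ref{key}.

(2b) No variable belongs to all clusters. So $h$ divides two distinct cluster variables in $K[Z^{\pm1}]$. This ring is a localization of the factorial ring $R[Z^{\pm1}]$, so we have a contradiction with Lemma \ref{prime}(ii).

(2c) The valuation $v_h$ is tropical. For any $s$, the vector $\nu=(v_h(x_{i;s}))_i$ is nonzero. By \eqref{ineq}, $\nu\cdot g^s_{i;t}\geq v_h(x_{i;t})\ge0$ for all $i,t$. So all the $g$-vectors with respect to $s$ lie in a half-space, a contradiction.
\end{proof}

\begin{Remark}
The Laurent condition cannot be dropped in (2a), even though all cluster variables are then subtraction-free in $Z$. Take trivial coefficients and the skew-symmetrizable matrix
\[
B=\begin{pmatrix}0&2&0&-2\\-1&0&1&0\\0&-2&0&2\\1&0&-1&0\end{pmatrix},
\]
and let $z_k=x_k'$. Then $x_1z_1=x_3z_3=x_2+x_4$ and $x_2z_2=x_4z_4=x_1^2+x_3^2$. Put $\alpha=z_1^{-2}+z_3^{-2}$ and $\gamma=z_2^{-1}+z_4^{-1}$. One finds $x_i=(\alpha\gamma z_i)^{-1}$ for $i=1,3$, and $x_i=(\alpha\gamma^2z_i)^{-1}$ for $i=2,4$. These expressions are subtraction-free but not Laurent, so $\{z_1,\dots,z_4\}$ is not a cluster.
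\end{Remark}

\section{Proof of Theorem \ref{strong}}

The following lemma is close to the argument used for cluster automorphisms in \cite{CLLP}.

\begin{Lemma}\label{same}
Let $(\bx,\by,B)$ and $(\bx,\by^*,B^*)$ be seeds whose exchange binomials $P_k$ and $P_k^*$ are associates in $R[\bx^{\pm1}]$ for every $k$. Then each sequence of mutations produces the same cluster from both seeds.
\end{Lemma}
\begin{proof}
The ring $R[\bx^{\pm1}]$ is the rational group algebra of the torsion-free abelian group $\PP\times\ZZ^n$. Its units are the nonzero scalar multiples of group elements. So $\{1,\hat y_k^*\}$ is a translate of $\{1,\hat y_k\}$, and $\hat y_k^*=\hat y_k^{\tau_k}$ for some $\tau_k=\pm1$. That is,
\begin{equation}\label{signs}
y_k^*=y_k^{\tau_k}\quad\text{and}\quad b^*_{ik}=\tau_kb_{ik}\qquad\text{for all }i,k.
\end{equation}
By sign-skew-symmetry, $\tau_i=\tau_k$ whenever $b_{ik}\ne0$. Apply \eqref{binom} and \eqref{mut} with $\eps=1$ to the first seed and with $\eps=\tau_k$ to the second. We find that $P_k^*=P_k$ and that the mutated seeds again satisfy \eqref{signs}. The lemma follows by induction.
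\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Write $Z=(z_1,\dots,z_n)$. Let $P_k^*$ be the exchange binomials of its seed in $\cS'$, and put $z_k^*=P_k^*/z_k$.

\emph{Cases (i) and (ii).} In case (i), $\U(\cS)=\U(\cS')\subseteq\ZZ\PP[Z^{\pm1}]$. In case (ii), $\X(\cS)\subseteq\A(\cS')\subseteq\ZZ\PP[Z^{\pm1}]$, and a cluster contained in $\X(\cS')$ is subtraction-free in $Z$. By Theorem \ref{main}(1) or (2a), $Z$ is a cluster of $\cS$. After relabelling $\cS'$, we have $Z=\bx_t$.

In both cases, the cluster variables of each pattern are Laurent polynomials in the clusters of the other. We have $z_k^*=(P_k^*/P_k)\,x_k'$, and $P_k^*/P_k$ does not involve $x_k$. Hence $P_k$ and $P_k^*$ divide each other, and Lemma \ref{same} applies.

\emph{Case (iii).} We first show that $J=J(Z/\bx_t)$ lies in $\QQ^\times$ for every $t$. Let $q$ be a prime of $\cL_t$. By Lemma \ref{prime}(ii), $q$ divides at most one cluster variable. So either $Z$ or one of its $n$ mutations in $\cS'$ contains no multiple of $q$. Computing $\pm J$ from that set shows that $v_q(J)\geq0$. Thus $J\in\cL_t$. Adding the frozen variables to both generating sets does not change $J$. So Lemma \ref{jac}(i) and \eqref{const}, with $\Bbbk=\QQ$, give $J\in\QQ^\times$.

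Let $O_t$ be the open subset $\{\Pi\ne0\}$ of the complex torus with coordinates $\bx_t,x_{n+1},\dots,x_m$. Since $J\in\QQ^\times$, the map
\[
(z_1,\dots,z_n,x_{n+1},\dots,x_m)\colon O_t\longrightarrow(\mathbb C^\times)^m
\]
is \'etale, and so has finite fibres.

Let $x\in\X(\cS)$, and write $xh=a$ with nonzero $a,h\in R[Z]$. By passing to homogeneous components and cancelling a greatest common divisor, we may assume that $a$ and $h$ are homogeneous for the fine grading and coprime in $R[Z^{\pm1}]$. Their common zeros in $(\mathbb C^\times)^m$ then have codimension at least two. As $x$ is regular on $O_t$, every zero of $h$ in $O_t$ is a zero of $a$. So the zero set of $h$ in $O_t$ has codimension at least two, and is therefore empty. Thus $h$ divides a power of $\Pi$ in $\cL_t$.

Apply this to one vertex and its neighbours. By Theorem \ref{known}(ii), $h$ divides a power of $\Pi$ in $\U_\QQ$. By Lemma \ref{prime}(i), $h$ is a unit of $R[Z^{\pm1}]$. Hence $Z$ is a Laurent set. By the proof of Theorem \ref{main}(2b) it is a cluster, say $Z=\bx_t$ after relabelling.

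Since $z_k^*$ is a Laurent polynomial in $\mu_k(\bx_t)$, we again have $P_k\mid P_k^*$. So the non-unit $x_k'$ divides $z_k^*$ in $\cL_t$. Both are cluster variables of $\cS$, so they are equal by Lemma \ref{prime}(ii). Thus $P_k=P_k^*$, and Lemma \ref{same} applies.
\end{proof}

Recall that a \textbf{cluster automorphism} is a $\ZZ\PP$-algebra automorphism of $\A(\cS)$ that takes a cluster to a cluster and commutes with mutations. In \cite{ASS,CL2} these are characterized by permuting all cluster variables. We can now test finitely many.

\begin{Corollary}
Let $f$ be a $K$-automorphism of $\F$, and let $(x_1,\dots,x_n)$ be a cluster of $\cS$.
\begin{enumerate}
\item Suppose that $\cS$ is skew-symmetrizable and $f(\U(\cS))=\U(\cS)$. Then $f$ restricts to a cluster automorphism if and only if $f(x_1),\dots,f(x_n)$ are cluster variables.
\item Suppose that $\cS$ has full rank. Then $f$ restricts to a cluster automorphism if and only if the $2n$ elements $f(x_k)$ and $f(x_k')$ are cluster variables.
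\end{enumerate}
\end{Corollary}
\begin{proof}
The conditions are clearly necessary. For the converse, apply Theorem \ref{strong}(i) or (iii) to the pattern with seeds $(f(\bx_t),\by_t,B_t)$. Its proof, through Lemma \ref{same}, shows that $f$ takes the given cluster to a cluster and commutes with mutations.
\end{proof}

We do not know whether Theorem \ref{main}(2) holds without any of the conditions (a), (b), (c). By Proposition \ref{obst}, a counterexample would need a hypersurface in the torus of $Z$ on which some variable of every cluster vanishes. We also do not know whether full rank can be dropped from Theorem \ref{strong}(iii).

\appendix
\section{Proof of Theorem \ref{gmat}}

Steps 2 and 3 below follow the induction of Nakanishi and Zelevinsky \cite{NZ}, run for $B$ and $-B^{\top}$ together as in \cite{L}. Those papers take sign-coherence as an input. Step 1 obtains it within the induction from the Laurent phenomenon.

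Let $M_k^\eps(B)=E_k^\eps(-B^\top)^\top$. This is the identity matrix with row $k$ replaced by $-e_k^\top+\sum_j[\eps b_{kj}]_+e_j^\top$. The matrices $E_k^\eps(B)$ and $M_k^\eps(B)$ are involutions, and
\begin{equation}\label{ids}
\mu_k(B)=E_k^\eps(B)\,B\,M_k^\eps(B),\qquad M_k^{-\eps}(B)M_k^\eps(B)=I_n-\eps e_ke_k^\top B.
\end{equation}

Start from $C^s_s=G^s_s=I_n$ and $F^s_{i;s}=1$. Consider an edge labelled $j$ leading away from $s$, from $t$ to $t'$, and write $B_t=(b_{ij})$. Let $c$ be column $j$ of $C^s_t$. Put $\eps=1$ if $c\ge0$, and $\eps=-1$ otherwise. Define $F^s_{i;t'}=F^s_{i;t}$ for $i\neq j$, and
\begin{gather}
C^s_{t'}=C^s_tM_j^\eps(B_t),\qquad G^s_{t'}=G^s_tE_j^\eps(B_t),\notag\\
F^s_{j;t'}=(F^s_{j;t})^{-1}\prod_i(F^s_{i;t})^{[-\eps b_{ij}]_+}\Big(1+Y^{\eps c}\prod_i(F^s_{i;t})^{\eps b_{ij}}\Big).\label{Frec}
\end{gather}
Then (G2) holds, and each $F$ is subtraction-free. Induction using \eqref{mut} and \eqref{ids} gives
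\[
G^s_tB_t=B_sC^s_t,\qquad y_{j;t}=\by_s^{c}\prod_iF^s_{i;t}|_\PP(\by_s)^{b_{ij}},
\]
and the same formula for $\hat y_{j;t}$ in $\F_+$. With \eqref{binom}, this yields the formula in (G1). Taking principal coefficients at $s$ and using Theorem \ref{known}(i), we see that $F^s_{i;t}\in\ZZ[Y^{\pm1}]$.

Mutation commutes with negation and with transposition. We use a bar for the objects attached to the matrices $-B_t^\top$. We prove the following by induction on $\ell$, for all patterns at once.
\begin{quote}
$(H_\ell)$ If $s$ and $t$ are at distance $d(s,t)\le\ell$, then for each $j$ the $j$-th columns of $C^s_t$ and $\bar C^s_t$ are both nonnegative or both nonpositive.
\end{quote}
The case $\ell=0$ is clear. Assume $(H_{\ell-1})$, and consider only vertices at distance at most $\ell$ from $s$. The two recursions then use the same signs, so
\begin{equation}\label{dual}
(G^s_t)^\top\bar C^s_t=I_n=(\bar G^s_t)^\top C^s_t.
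\end{equation}
In \eqref{Frec} we have $0\neq\eps c\geq0$. So each $F^s_{i;t}$ is regular at $Y=0$ with value $1$. It is therefore a polynomial with constant term $1$.

\smallskip
\emph{Step 1.} Fix $k$. Write $G^s_t=(g_{li})$, and let $f_{i;t}$ be $F^s_{i;t}$ with $Y_l=0$ for all $l\ne k$. We first note that
\begin{equation}\label{div}
(1+Y_k)^{g_{ki}}f_{i;t}\in\ZZ[Y_k^{\pm1}].
\end{equation}
Indeed, take principal coefficients at $s$. Then $\bx_s^{g^s_{i;t}}F^s_{i;t}(\hat\by_s)$ is a Laurent polynomial in $\mu_k(\bx_s)$. The binomial $P_k$ involves no $y_l$ with $l\neq k$, so the part of degree zero in each of these $y_l$ is also a Laurent polynomial. That part is a Laurent monomial in $\mu_k(\bx_s)$ times $(1+\hat y_{k;s})^{g_{ki}}f_{i;t}(\hat y_{k;s})$. This gives \eqref{div}.

We claim that the $k$-th rows of $G^s_t$ and $\bar G^s_t$ have a common sign $\delta_k(s,t)$, that $f_{i;t}=(1+Y_k)^{[-g_{ki}]_+}$, and that the same formula holds with bars. This is true for $t=s$. We pass from $t$ to $t'$ as above, and write $G^s_{t'}=(g'_{li})$.

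Suppose that $c\ne\pm e_k$. Since $C^s_t$ is unimodular, $Y^{\eps c}$ involves some $Y_l$ with $l\ne k$. If $\delta_k(s,t)=1$, then \eqref{Frec} gives $f_{j;t'}=1$, and $g'_{kj}\ge0$ by \eqref{div}. If $\delta_k(s,t)=-1$, then \eqref{Frec} gives $f_{j;t'}=(1+Y_k)^{-g'_{kj}}$, and $g'_{kj}\le0$ because $f_{j;t'}$ is a polynomial. So row $k$ of $G$ keeps its sign. Moreover $\bar c\neq\pm e_k$. Otherwise that row would be $\pm e_j^\top$ by \eqref{dual}, and it would change sign. Hence the same argument applies with bars, and the claim holds at $t'$ with $\delta_k$ unchanged.

By symmetry and $(H_{\ell-1})$, the only remaining case is $c=\bar c=\eps e_k$. By \eqref{dual}, the $k$-th rows of $G$ and $\bar G$ then equal $\eps e_j^\top$ at $t$, and $-\eps e_j^\top$ at $t'$. So $f_{i;t}=1$ for $i\neq j$, and $f_{j;t}f_{j;t'}=1+Y_k$. The claim holds at $t'$, and $\delta_k$ changes from $\eps$ to $-\eps$.

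\smallskip
\emph{Step 2.} Let the path from $s$ to $t$ begin with an edge labelled $k$ ending at $s'$. We claim that
\begin{equation}\label{base}
C^s_t=M_k^{\delta}(B_s)\,C^{s'}_t,\qquad\delta=\delta_k(s',t).
\end{equation}
This is true for $t=s'$. We pass from $t$ to $t'$ in direction $j$. Let $c$ now be column $j$ of $C=C^{s'}_t$, with sign $\eps$.

If $c\ne\pm e_k$, then column $j$ of $C^s_t$ shares a nonzero entry with $c$. By $(H_{\ell-1})$ it also has sign $\eps$. Both sides of \eqref{base} are multiplied by $M_j^\eps(B_t)$, and $\delta$ is unchanged.

If $c=\eps e_k$, then column $j$ of $C^s_t$ is $-\eps e_k$, and $\delta$ changes from $\eps$ to $-\eps$. We must check that
\[
M_k^{\eps}(B_s)\,C\,M_j^{-\eps}(B_t)=M_k^{-\eps}(B_s)\,C\,M_j^{\eps}(B_t).
\]
By \eqref{ids} and $e_k^\top B_s=-e_k^\top B_{s'}$, this amounts to $e_k^\top B_{s'}C=\eps e_j^\top B_t$. That follows from $B_{s'}C=G^{s'}_tB_t$ and $e_k^\top G^{s'}_t=\eps e_j^\top$.

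\smallskip
\emph{Step 3.} Let $\check C$ denote the $C$-matrices attached to the matrices $-B_t$. We claim that $\check C^t_s=(C^s_t)^{-1}$, which equals $(\bar G^s_t)^\top$ by \eqref{dual}. Use induction on $d(s,t)$, with $s'$, $k$, $\delta$ as in Step 2. Column $k$ of $\check C^t_{s'}=(\bar G^{s'}_t)^\top$ has sign $\delta$. So
\[
\check C^t_s=\check C^t_{s'}M_k^\delta(-B_{s'})=(C^{s'}_t)^{-1}M_k^\delta(B_s)=(C^s_t)^{-1}.
\]
Apply this also to $-B^\top$. The $C$-matrices from $t$ to $s$ of the patterns $-B$ and $B^\top$ are then $(\bar G^s_t)^\top$ and $(G^s_t)^\top$. By Step 1, their corresponding columns have a common sign. This is $(H_\ell)$ for $-B$. Since $B$ is arbitrary, the induction is complete.

\smallskip
We have now proved (G1) and (G3). The inverse transpose of \eqref{base} for $-B^\top$ reads $G^s_t=E_k^\delta(B_s)G^{s'}_t$. So $\delta_k(s,t)=-\delta$. Since $E_k^\delta(B_s)=E_k^{-\delta}(B_{s'})$ is an involution, we also have $G^{s'}_t=E_k^{-\delta}(B_{s'})G^s_t$. This is (G4) in both directions of the edge. \qed

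\begin{thebibliography}{GHKK}
\bibitem[ASS]{ASS} I. Assem, R. Schiffler, V. Shramchenko, \emph{Cluster automorphisms and compatibility of cluster variables}, Glasg. Math. J. 56 (2014).
\bibitem[B]{B} V. Bazier-Matte, \emph{Unistructurality of cluster algebras of type $\widetilde{\mathbb A}$}, arXiv:1511.07817.
\bibitem[BP]{BP} V. Bazier-Matte, P.-G. Plamondon, \emph{Unistructurality of cluster algebras from surfaces without punctures}, arXiv:1809.02199.
\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).
\bibitem[C]{C} P. Cao, \emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.
\bibitem[CGY]{CGY} P. Cao, Y. Gyoda, T. Yurikusa, \emph{Bongartz completion via $c$-vectors}, Int. Math. Res. Not. (2023).
\bibitem[CKQ]{CKQ} P. Cao, B. Keller, F. Qin, \emph{The valuation pairing on an upper cluster algebra}, arXiv:2204.09576.
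\bibitem[CL1]{CL1} P. Cao, F. Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. 377 (2020).
\bibitem[CL2]{CL2} P. Cao, F. Li, \emph{Unistructurality of cluster algebras}, Compos. Math. 156 (2020); arXiv:1809.05116.
\bibitem[CLLP]{CLLP} P. Cao, F. Li, S. Liu, J. Pan, \emph{A conjecture on cluster automorphisms of cluster algebras}, Electron. Res. Arch. 27 (2019).
\bibitem[FZ1]{FZ1} S. Fomin, A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002).
\bibitem[FZ4]{FZ4} S. Fomin, A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007).
\bibitem[GLS]{GLS} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. 18 (2013).
\bibitem[GHK]{GHK} M. Gross, P. Hacking, S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).
\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).
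\bibitem[LP]{LP} F. Li, J. Pan, \emph{Recurrence formula, positivity and polytope basis in cluster algebras via Newton polytopes}, arXiv:2201.01440.
\bibitem[L]{L} S. Liu, \emph{On the properties of acyclic sign-skew-symmetric cluster algebras}, arXiv:2305.00634.
\bibitem[NZ]{NZ} T. Nakanishi, A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. 565 (2012).
\bibitem[P]{P} J. Pan, \emph{Polytope realization of cluster structures}, arXiv:2312.15327.
\bibitem[Z]{Zh} Y. Zhou, \emph{Cluster structures and subfans in scattering diagrams}, SIGMA 16 (2020).
\end{thebibliography}

\end{document}
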